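\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\ST}{\mathrm{ST}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
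\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\title[Transitive sets of derangements]{Transitive sets of
  derangements in large groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  Thompson asked whether in a finite primitive permutation group each
  point can be moved to each other point by a derangement. M\"uller
  found that this fails for ${}^3D_4(2)$ acting on the cosets of a
  solvable torus normalizer. We prove that in each Lie rank there are
  only finitely many almost simple counterexamples whose point
  stabilizer is solvable, parabolic, or the normalizer of a maximal
  torus. In particular, M\"uller's example does not extend to
  ${}^3D_4(q)$ for large $q$.
\end{abstract}
\maketitle

\section{Introduction}
Problem 8.75 of the Kourovka Notebook \cite{kourovka}, posed there by
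J.~G.~Thompson, reads as follows. Recall that a derangement is a
permutation without fixed points.
\begin{question}\label{q}
  Let $\alpha\ne\beta$ be points of a finite primitive permutation
  group $G$. Is $\alpha$ mapped to $\beta$ by some derangement in $G$?
\end{question}
M\"uller \cite{M1} showed that the answer is no for ${}^3D_4(2)$ with
point stabilizer $13{:}4$, the normalizer of a maximal torus. His
computer search found no other almost simple example. He left open
whether the example extends to ${}^3D_4(q)$ with stabilizer
$(q^4-q^2+1){:}4$, and he asked for which primitive groups the answer
is yes \cite[Remarks (d) and (g)]{M1}. In \cite{M2} he proved that it
is yes if the socle is $\PSL_2(q)$. We know of no further results for
infinite families, apart from easy cases such as $2$-transitive groups
or groups with a regular subgroup.

More is known if one allows two derangements. Each element of a large
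simple transitive group is a product of two derangements, by a theorem
of Larsen, Shalev and Tiep \cite{LST}. Burness and Fusari \cite{BF}
proved this for all simple primitive groups with solvable point
stabilizers. For a single derangement we prove:
\begin{theorem}\label{t:main}
  For each $l$ there is a number $b(l)$ with the following property.
  Let $G$ be an almost simple primitive group on $\Omega$ whose socle
  $S$ is of Lie type of rank at most $l$, with $\abs S>b(l)$. Suppose
  that the point stabilizer in $S$ is solvable, or parabolic, or the
  normalizer of a maximal torus. Then for all distinct
  $\alpha,\beta\in\Omega$ there is a derangement $g\in S$ with
  $\alpha^g=\beta$.
\end{theorem}
There is no restriction on the characteristic, and the Suzuki and Ree
groups are included. For solvable stabilizers, the bound on the rank
matters only for the normalizers of Singer cycles.
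\begin{corollary}\label{c:solv}
  There is an absolute constant $b$ with the following property. Let
  $G$ be a finite primitive group with solvable point stabilizers for
  which Question \ref{q} has a negative answer. Then the socle of $G$
  is a power of a nonabelian simple group $S$, and one of the
  following holds:
  \begin{itemize}
  \item[(1)] $\abs S\le b$.
  \item[(2)] $S=\PSU_n(q)$, or $S=\PSL_n(q)$ with $n\mid q-1$. Here
    $n$ is a prime, $\abs S\le b(n-1)$, and the point stabilizer in
    $S$ is the normalizer of a Singer cycle.
  \end{itemize}
\end{corollary}
One might expect that a positive proportion of the elements which map
$\alpha$ to $\beta$ are derangements. This is false. Each Suzuki group
has a primitive action with dihedral stabilizer in which, for suitable
$\alpha$ and $\beta$, there are exactly two such derangements; see
Remark (a).

As in the work of Fulman and Guralnick \cite{FG}, we detect
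derangements by classes in the Weyl group. The difficulty is that we
have to do so on a single coset $Tx$ of a maximal torus, with no
control over $x$. We study the eigenvalues of $tx$ as $t\in T$ tends
to infinity. A degree argument in the spherical building yields
directions in which they grow as fast as those of $t$. If there are no
derangements, then these directions form a subspace. Comparing the
subspaces for the different cosets of $T$ gives a tiling of a complex
reflection group, which is impossible for numerical reasons.

\section{Proof of Theorem \ref{t:main}}
Let $\bG$ be a simple simply connected algebraic group over
$k=\overline{\FF}_p$, and let $F$ be a Steinberg endomorphism with
$S=\bG^F/Z(\bG^F)$. Let $T$ be an $F$-stable maximal torus, with
normalizer $N$ in $\bG$ and Weyl group $W=N/T$. We identify
$X=X_*(T)\otimes\RR$ with its dual by a $W$-invariant inner product.
Then $F$ acts on $X$ as $\kappa s$, where $\kappa>1$ is real and $s$
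is an orthogonal map of finite order which normalizes $W$. Set
$C=C_W(s)=N^F/T^F$. Let $f$ be the minimal polynomial of $s$.

We call $T$ \emph{admissible} if $s=\pm1$, or if $f$ appears in the
following table. Here $\Phi_d$ is a cyclotomic polynomial, $Z_d$ is
cyclic of order $d$, and $\ST_i$ is the $i$th Shephard--Todd group.
\[
  \begin{array}{l|l|l}
    \text{type of }\bG^F & f & C\\ \hline
    A_{n-1},\ {}^2A_{n-1}\ (n\text{ an odd prime}) & \Phi_n,\ \Phi_{2n} & Z_n\\
    B_2,\ {}^2B_2 & \Phi_4,\ z^2\pm\sqrt2z+1 & Z_4\\
    {}^2B_2 & z^2-1 & Z_2\\
    G_2,\ {}^2G_2 & \Phi_3,\ \Phi_6,\ \Phi_4,\ z^2\pm\sqrt3z+1 & Z_6\\
    D_4,\ {}^3D_4 & \Phi_3,\ \Phi_6;\quad\Phi_4;\quad\Phi_{12}
                             & \ST_4;\ G(4,2,2);\ Z_4\\
    F_4 & \Phi_3,\ \Phi_6;\quad\Phi_4;\quad\Phi_{12} & \ST_5;\ \ST_8;\ Z_{12}\\
    {}^2F_4 & \Phi_4;\quad z^2\pm\sqrt2z+1 & \ST_{12};\ \ST_8\\
    {}^2F_4 & z^4\pm\sqrt2z^3+z^2\pm\sqrt2z+1 & Z_{12}\\
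    E_6,\ {}^2E_6 & \Phi_3,\ \Phi_6 & \ST_{25}\\
    E_8 & \Phi_3,\ \Phi_6;\quad\Phi_4;\quad\Phi_5,\ \Phi_{10}
                             & \ST_{32};\ \ST_{31};\ \ST_{16}\\
    E_8 & \Phi_{12};\quad\Phi_{15},\ \Phi_{30} & \ST_{10};\ Z_{30}
  \end{array}
\]
In all these cases the minimal polynomial of $\kappa s$ is irreducible
over $\QQ$. The main work lies in the next lemma.
\begin{lemma}\label{l:main}
  Suppose that $\kappa$ is large in terms of the rank of $\bG$. Let
  $H$ be a parabolic subgroup of $\bG^F$, or let $H=N^F$ for an
  admissible torus $T$. If $x\in\bG^F\setminus H$, then some element
  of $Hx$ lies in no conjugate of $H$.
\end{lemma}
We first derive the results of the introduction from it.
\begin{proof}[Proof of Theorem \ref{t:main}]
  The group $S$ is transitive, and its elements which map $\alpha$ to
  $\beta$ form a coset of $S_\alpha$. So we need the conclusion of
  Lemma \ref{l:main} for the preimage $H$ of $S_\alpha$ in $\bG^F$.

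  If $S$ is large and $S_\alpha$ is the normalizer of a maximal torus,
  then this torus is admissible. For the exceptional groups see
  \cite[Table 5.2]{LSS}. In the classical groups \cite{KL,BHR} the
  possibilities are the types $\GL_1^\pm(q)\wr\Sym(n)$ and
  $O_2^\pm(q)\wr\Sym(n)$, where $s=\pm1$, the Singer normalizers in
  prime dimension, and the normalizers of the tori $(q\pm1)^2$ and
  $q^2+1$ in $\Sp_4(q)$ and $(q^2+1)^2$ in $\mathrm P\Omega_8^+(q)$.

  By the classification of the solvable maximal subgroups of almost
  simple groups \cite{LZ}, two kinds of actions remain for large $S$.

  In the first, $H=\SL_2(3)<\SL_2(3^r)$ or $H=\SU_3(2)<\SU_3(2^r)$.
  Here $H$ spans the full matrix algebra over $\FF_3$ or $\FF_4$,
  respectively. If all elements of $Hx$ are conjugate into $H$, then
  all traces $\tr(hx)$ lie in this field. Hence so do the entries of
  $x$, and $x\in H$.

  In the second, $S$ is $\PSL_2(p)$, $\PSL_3(p)$ or $\PSU_3(p)$, and
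  $S_\alpha$ is $\mathrm{Alt}(4)$, $3^2{:}Q_8$, $\Sym(4)$ or
  $3^2{:}\SL_2(3)$. Suppose that the assertion fails for infinitely
  many $p$. An ultraproduct then gives the same configuration over
  $\CC$: an irreducible group $H<\SU_n(\CC)$, where $n=2$ or $3$, and
  $x\in\SL_n(\CC)\setminus H$ such that each $hx$ is conjugate to a
  non-scalar element of $H$. On these elements
  $y(g)=\tr(g)\tr(g^{-1})=\abs{\tr g}^2$ takes its values in
  $\set{0,1}$, $\set{0,1}$, $\set{0,1,2}$ and $\set{0,1,3}$,
  respectively. The average $a_j$ of $y^j$ over $Hx$ is the trace of
  $x$ composed with the projection onto the $H$-invariants of
  $\mathrm{End}(\CC^n)^{\otimes j}$. For $j\le2$ these are the
  invariants of $\SL_n(\CC)$, so $a_1=1$ and $a_2=2$. This excludes
  the first two groups. For $\Sym(4)$ the same holds for $j=3$, so
  $a_3=5$, contrary to $a_3-3a_2+2a_1=0$.

  For the last group $a_3=4a_2-3a_1=5$. Schur orthogonality gives
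  $\tr(xx^*)=3a_1=3$, so $x$ is unitary. For $j=3$ the invariants of
  $H$ have dimension $7$, and those of $\SU_3(\CC)$ have dimension
  $6$. Thus $x$ acts as $-1$ on the complementary line. The stabilizer
  of this line is a proper closed subgroup of $\SU_3(\CC)$. It is
  finite, because $H$ is irreducible on the Lie algebra. But the
  Hessian group $3^2{:}\SL_2(3)$ is a maximal finite subgroup of
  $\mathrm{PGL}_3(\CC)$. So $x\in H$, a contradiction.
\end{proof}
\begin{proof}[Proof of Corollary \ref{c:solv}]
  The group $G$ has no regular subgroup. By the O'Nan--Scott theorem,
  its socle is $S^r$ acting on $\Delta^r$, where $S$ is the socle of
  an almost simple primitive group on $\Delta$ with solvable
  stabilizers. An element of $S^r$ is a derangement as soon as one of
  its coordinates is. So some two points of $\Delta$ are not joined by
  a derangement in $S$. By \cite{LZ} and Theorem \ref{t:main}, either
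  $\abs S$ is bounded, or $S=\mathrm{Alt}(n)$ with stabilizer
  $n{:}\frac{n-1}2$, or $S=\PSL_n(q)$ or $\PSU_n(q)$ with a Singer
  normalizer $H$ as stabilizer and $\abs S\le b(n-1)$. In each case we
  may assume that $n$ is a large prime.

  Let $S=\mathrm{Alt}(n)$ and $H=n{:}\frac{n-1}2$, and suppose that
  all elements of $Hx\ne H$ are conjugate into $H$. They fix at most
  one of the $n$ letters, and one on average, hence exactly one. View
  $x$ as a permutation of $\FF_n$. Since no element of $Hx$ fixes two
  letters, all difference quotients of $x$ are non-squares. By
  Carlitz's theorem \cite{Carlitz}, $x$ is then an affine map with
  non-square slope. Such a map is an odd permutation, a contradiction.

  Finally let $S=\SL_n(q)$ with $n\nmid q-1$, and suppose again that
  all elements of $Hx\ne H$ are conjugate into $H$. The Singer cycle
  is regular on the projective space. Each element of $H$ outside the
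  Singer cycle has one fixed point there and has trace $0$. The
  elements of $Hx$ have one fixed point on average, so they all have
  trace $0$. This is absurd, as $H$ spans the matrix algebra.
\end{proof}
The rest of this section is the proof of Lemma \ref{l:main}. The
endomorphism $F$ plays no role in the first two subsections.

\subsection{Generic cells}
The root hyperplanes divide $X$ into relatively open cones, which we
call \emph{cells}. Those of codimension $0$ and $1$ are the
\emph{chambers} and the \emph{walls}. A cell $c$ defines opposite
parabolic subgroups $L_cU_c$ and $L_cU_c^-$, where $T\le L_c$ and the
roots of $U_c$ are those which are positive on $c$. We say that
$x\in\bG$ is \emph{generic at $c$} if $x\in U_c^-L_cU_c$, and then
write $x_c$ for its component in $L_c$. We use the same terms for Levi
subgroups in place of $\bG$.

For a weight $\mu$, let $E(\mu)$ be the irreducible module with
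extremal weight $\mu$, and let $\Delta_\mu(x)$ be the diagonal entry
of $x$ at the weight $\mu$. By the Bruhat decomposition, $x$ is
generic at $c$ if and only if $\Delta_\mu(x)\ne0$ for the fundamental
weights $\mu$ on the edges of $c$. If $c$ is a face of $c'$, then $x$
is generic at $c'$ if and only if it is generic at $c$ and $x_c$ is
generic at the cell of $L_c$ which contains $c'$. If $x$ is generic at
$c$ and $y\in L_c$, then $yx$ is generic at $c$ and $(yx)_c=yx_c$. An
element of $N$ is generic exactly at the cells in its fixed space.
\begin{lemma}\label{l:degree}
  Let $c$ be maximal among the cells at which $x$ is generic. Then
  $x_c\in N$, and the fixed space of $x_c$ on $X$ is the span of $c$.
  In particular, $c\ne\set0$ if $x\notin N$.
\end{lemma}
\begin{proof}
  We may assume that $L_c\ne T$. Let $\Sigma$ be the apartment of $T$
  in the spherical building of $L_c$, which is a CAT(1) space
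  \cite{AB}. Set $y=x_c$. By the maximality of $c$, there is no
  $v\in\Sigma$ such that $yv$ is opposite to $-v$. So these two points
  have distance less than $\pi$, and the geodesics between them form a
  homotopy from $v\mapsto yv$ to $v\mapsto-v$. Suppose that some
  chamber of $\Sigma$ does not lie in $y\Sigma$. Compose the homotopy
  with the retraction onto $\Sigma$ centered at this chamber. Then the
  antipodal map of $\Sigma$ is homotopic to a map which is not
  surjective, which is impossible. Thus $y\Sigma=\Sigma$, that is
  $y\in N$. The claim on the fixed space again follows from the
  maximality of $c$.
\end{proof}
Let $\mu$ be a fundamental weight of a chamber with face $c$. Let
$E(\mu)^c$ be the sum of those weight spaces of $E(\mu)$ whose weights
agree with $\mu$ on $c$. If $x$ is generic at $c$, then its diagonal
block on $E(\mu)^c$ is the action of $x_c$. In particular, let $c$ be
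the wall of a simple root $\alpha$, and let $\mu$ be the fundamental
weight which belongs to $\alpha$. Then $E(\mu)^c$ has the two weights
$\mu$ and $\mu-\alpha$. We call them \emph{adjacent}, and we call the
$2\times2$ matrix of $x_c$ on this space the \emph{block} of $x$ at
$c$. Finally, $x$ is \emph{triangular} if it is generic at all cells
and each of its blocks has a zero off-diagonal entry. Note that
\begin{equation}\label{e:diag}
  \text{a triangular element whose blocks are all diagonal lies in $T$.}
\end{equation}
Indeed, its decomposition $x=u^-tu$ is the same for neighboring
chambers, hence for all chambers. So $u=u^-=1$.

\subsection{Eigenvalues on a coset of a torus}
Fix $x\in\bG$. Consider the variety of those $(t,t')\in T\times T$ for
which the semisimple part of $tx$ is conjugate to $t'$. It is defined
by the equations $\chi(tx)=\chi(t')$ for the fundamental characters
$\chi$. It is finite over the first factor, and the fibers are
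$W$-orbits. So $W$ permutes its irreducible components transitively.
Let $Y$ be one of them, and let $M$ be its stabilizer in $W$. Then
$k(Y)^M$ is purely inseparable over $k(T)$.

Let $T_1$ be the smallest subtorus such that the second coordinates of
the points of $Y$ lie in a single coset of $T_1$, and set
$V=X_*(T_1)\otimes\RR$. If $V=X$, then the generic $t'$ has trivial
stabilizer in $W$, so $k(Y)/k(T)$ is a Galois extension with group
$M$.

For $\lambda\in X$ and a Laurent polynomial in $k[T]$, let
$\deg_\lambda$ be the maximum of $\gen{\eta,\lambda}$ over its
monomials $\eta$. Then $-\deg_\lambda$ is a valuation of $k(T)$, and
$M$ permutes its extensions to $k(Y)$ transitively. Each extension
defines a vector $v\in V$ by $\gen{\mu,v}=\deg\mu(t')$ for all
characters $\mu$. Let $\nu(\lambda)$ be the $M$-orbit of these
vectors. It refines the usual Newton point of $tx$. Replacing $Y$ by
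$wY$ replaces $\nu$ by $w\nu$. We write $\pr_A$ for the orthogonal
projection onto a subspace $A$.
\begin{lemma}\label{l:nu}
  \begin{itemize}
  \item[(1)] For each $\mu\in X$ the function
    $h_\mu(\lambda)=\max_{v\in\nu(\lambda)}\gen{\mu,v}$ is convex. The
    map $\nu\colon X\to V/M$ is continuous.
  \item[(2)] $X$ is a finite union of rational polyhedral cones of
    full dimension, on each of which $\nu(\lambda)=M\varphi(\lambda)$
    for a rational linear map $\varphi\colon X\to V$. We call these
    maps the \emph{pieces} of $\nu$.
  \item[(3)] If $\omega$ is an $M$-invariant alternating bilinear form
    on $V$, then $\varphi^*\omega$ is the same for all pieces
    $\varphi$.
  \item[(4)] Let $c$ be a maximal generic cell, with span $A$. For a
    suitable choice of $Y$, we have $\pr_A\lambda\in\nu(\lambda)$ for
    all $\lambda$ in a neighborhood of $c$.
  \item[(5)] Suppose in addition that $V=X$, and let $D$ be the
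    pointwise stabilizer of $A$ in $M$. Then
    $\gen{\mu,\pr_A\lambda}\in\ZZ$ for all cocharacters $\lambda$ and
    all $D$-invariant characters $\mu$.
  \item[(6)] If $\abs v\ge\abs\lambda$ for $v\in\nu(\lambda)$, then
    $x$ is generic at the cell of $\lambda$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The largest degree of a root of $z^n+e_1z^{n-1}+\dots+e_n$ is
  $\max_j\deg(e_j)/j$. We use this throughout.

  (1) Let $\mu$ be a character. Each coefficient of
  $\prod_{m\in M}(z-(m\mu)(t'))$ has a power in $k[T]$. So $h_\mu$ is
  a maximum of linear functions. Convexity for general $\mu$ follows
  by scaling and passing to limits. The functions $h_\mu$ determine
  the convex hull of $\nu(\lambda)$, hence $\nu(\lambda)$. This gives
  the continuity.

  (2) Let $\mathcal Y\subset X\times X$ be the tropical variety of
  $Y$, that is, the set of the degree vectors $(\lambda,v)$ of
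  $(t,t')$ for all real valuations of $k(Y)/k$. It is the support of a
  balanced weighted rational fan of pure dimension $\dim X$
  \cite[Theorem 3.3.5]{MS}, and it is invariant under $M$. As $Y$ is
  finite over $T$, the length $\abs v$ is bounded on $\mathcal Y$ by a
  constant multiple of $\abs\lambda$. Pick more than $\abs M\dim X$
  characters $\mu$ in general position. For $\lambda$ outside finitely
  many rational hyperplanes, each of the corresponding nonzero Laurent
  polynomials from (1) has a single leading monomial. Then
  $(\lambda,v)\in\mathcal Y$ implies
  $\gen{\mu,v}\in\gen{\mu,\nu(\lambda)}$ for all these $\mu$, and so
  $v\in\nu(\lambda)$ by the pigeonhole principle. Thus the fiber of
  $\mathcal Y$ over such a $\lambda$ is $\nu(\lambda)$. This and (1)
  give (2).

  (3) Let $\psi$ be a rational endomorphism of $X$. The push-forward
  of $\mathcal Y$ along $(\lambda,v)\mapsto\lambda+\psi v$ is a
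  balanced fan of full dimension \cite[Section 3.6]{MS}, so its weight
  is constant. Fix an interior point of the cone of a piece $\varphi$.
  If $\psi$ is small, then by the bound on $\abs v$ only the graphs of
  the maps $m\varphi$ contribute near this point. So the weight there
  is
  \[
    e_\varphi\sum_{m\in M}\det(1+\psi m\varphi),
  \]
  where $e_\varphi>0$ does not depend on $\psi$. Setting $\psi=0$
  shows that $e_\varphi$ does not depend on $\varphi$ either. The
  terms which are quadratic in $\psi$ now show that
  $\sum_m\Lambda^2(m\varphi)$ is the same for all pieces.

  (4) Let $\lambda_0\in c$, and let $\mu$ be a fundamental weight of a
  chamber with face $c$. The trace of $tx$ on $\Lambda^jE(\mu)$ is a
  Laurent polynomial in $t$ with
  $\deg_{\lambda_0}\le j\gen{\mu,\lambda_0}$, and
  \begin{equation}\label{e:lead}
    \text{its part of degree $j\gen{\mu,\lambda_0}$ is the trace of
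      $tx_c$ on $\Lambda^jE(\mu)^c$.}
  \end{equation}
  This part is nonzero for $j=\dim E(\mu)^c$. So for $\lambda$ near
  $\lambda_0$, the largest degree of an eigenvalue of $tx$ on $E(\mu)$
  is the same as for $tx_c$ on $E(\mu)^c$. By Lemma \ref{l:degree},
  $x_c$ represents an element $w\in W$ with fixed space $A$. If $w$
  has order $n$, then $(tx_c)^n$ is a constant times
  $t\,w(t)\cdots w^{n-1}(t)$. Hence the largest degree is
  $\gen{\mu,\pr_A\lambda}$. Letting $\mu$ vary, we get
  $\nu(\lambda)\subseteq W\pr_A\lambda$. By continuity, a single
  $w'\in W$ satisfies $w'\pr_A\lambda\in\nu(\lambda)$ on a
  neighborhood of $c$. Replace $Y$ by $w'^{-1}Y$.

  (5) We may take the neighborhood in (4) to be a cone on which
  $\pr_A\lambda\in c$. The cocharacters in it generate $X_*(T)$. Let
  $\lambda$ be one of them, and take an extension of $\deg_\lambda$
  with $v=\pr_A\lambda$. Its decomposition group fixes $v$, so it lies
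  in $D$. Hence $\mu(t')$ lies in the decomposition field, on which
  the degree takes integer values.

  (6) Choose a chamber for which $\lambda$ is dominant, and let $v^+$
  be the dominant conjugate of $v$. For dominant $\mu$, the
  eigenvalues of $tx$ on $E(\mu)$ have degree at most
  $\gen{\mu,\lambda}$. So $\gen{\mu,v^+}\le\gen{\mu,\lambda}$ for all
  dominant $\mu\in X$. Taking $\mu=v^+$ gives $v^+=\lambda$. Now let
  $\mu$ be a fundamental weight on an edge of the cell of $\lambda$.
  Then $tx$ has an eigenvalue of degree $\gen{\mu,\lambda}$ on
  $E(\mu)$, while every other weight of $E(\mu)$ takes a smaller value
  on $\lambda$. This forces $\Delta_\mu(x)\ne0$.
\end{proof}
\begin{lemma}\label{l:refl}
  Suppose that $x$ is generic at a chamber $c$, and choose $Y$ as in
  Lemma \ref{l:nu}(4). Then $V=X$. If both off-diagonal entries of the
  block at a wall of $c$ are nonzero, then $M$ contains the reflection
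  in this wall. If $M$ contains no reflection, then $x$ is triangular.
\end{lemma}
\begin{proof}
  We have $\lambda\in\nu(\lambda)$ on the closure of $c$, so $V=X$.
  Let $\alpha$ be the root of the wall, and let $(a_{ij})$ be the
  block, with $a_{11}\ne0$ and determinant $\delta$. Pick $\lambda$ in
  the wall such that only characters proportional to $\alpha$ vanish
  on $\lambda$. The residue field of $\deg_\lambda$ is contained in
  $k(u)$, where $u^2=\alpha$. Suppose that $M$ does not contain the
  reflection. Then the extension with $v=\lambda$ has trivial
  decomposition group, so the residue of $\alpha(t')$ lies in $k(u)$.
  By \eqref{e:lead}, applied to the wall, this residue is the ratio of
  the two roots of
  \[
    z^2-(a_{11}u+a_{22}u^{-1})z+\delta.
  \]
  The sum of the roots is nonzero, so both lie in $k(u)$. They are
  units of $k[u,u^{-1}]$, hence monomials, and so they are $a_{11}u$
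  and $a_{22}u^{-1}$. Thus $a_{12}a_{21}=0$ and $a_{22}\ne0$. In
  particular, $x$ is generic at the chamber on the other side of the
  wall. The last claim follows by repeating this argument.
\end{proof}

\subsection{Rational points}
We use the Lang--Weil estimate in Hrushovski's twisted form
\cite[Theorem 1.1]{Hr}, which also covers the Suzuki and Ree groups.
We need only the following consequence. Let $Y$ be an irreducible
closed subvariety of $(k^*)^n$, and let $Y'$ be a proper closed
subset. Let $\theta$ be an isogeny with $\theta(Y)=Y$ which is the
composition of the $p^e$th power map and a monomial map. If $p^e$ is
large in terms of $n$, the exponents of the monomial map, and the
degrees of the equations of $Y$ and $Y'$, then $\theta$ fixes a point
of $Y\setminus Y'$.

From now on $x\in\bG^F$, and $\kappa$ is large. The elements $w\in W$
for which $(t,t')\mapsto(F(t),wF(t'))$ preserves $Y$ form a coset
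$Mw_0$. Set $\sigma=w_0s$. Then $\sigma$ normalizes $M$ and preserves
$V$, and
\begin{equation}\label{e:equi}
  \nu(s\lambda)=\sigma\nu(\lambda).
\end{equation}
\begin{lemma}\label{l:cheb}
  Let $W'\subseteq W$. Suppose that for each $t\in T^F$ the semisimple
  part of $(tx)^{\abs W}$ is conjugate in $\bG$ to an element of
  $T^{w'F}$ for some $w'\in W'$. Then each element of $M\sigma$ agrees
  on $V$ with a $W$-conjugate of an element of $W's$.
\end{lemma}
\begin{proof}
  For each $u\in W$ consider the subset of $Y$ on which $u$ fixes
  $t'^{\abs W}$. Let $Y'$ be the union of those subsets which are
  proper. The degrees of $Y$ and $Y'$ are bounded in terms of the
  rank. So for each $w\in Mw_0$ there is $(t,t')\in Y\setminus Y'$
  with $F(t)=t$ and $wF(t')=t'$. By assumption, $t'^{\abs W}$ is also
  fixed by a $W$-conjugate $uwF$ of some $w'F$. Hence it is fixed by
  $u$. By the choice of $Y'$ this holds on all of $Y$, so $u$ acts
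  trivially on $V$.
\end{proof}
This settles the parabolic case of Lemma \ref{l:main}. Take $T$ in an
$F$-stable Borel subgroup $B=TU$, and let $H\ge B^F$ belong to the set
$J$ of simple roots. The double coset $HxH$ contains $B^FwB^F$ for
some $w\in W^F$ whose support $J'$ properly contains $J$. Multiplying
suitable nontrivial elements of negative root groups of $\bG^F$ along
a reduced word for $w$, we find $u^-\in U^-\cap B^FwB^F$ whose
$(-\alpha)$-coordinate is nonzero for all $\alpha\in J'$. Pick
$u\in U^F$ with nonzero $\alpha$-coordinate for all $\alpha\in J'$.
Each element of $HxH$ is conjugate to an element of $Hx$, so we may
assume that $x=u^-u$.

Apply Lemma \ref{l:refl} to the chamber of $B$. We get $V=X$ and
$W_{J'}\le M$. The choice of $Y$ is unique, so we can take $\sigma=s$.
Thus $M\sigma$ contains a twisted Coxeter element of $W_{J'}s$. The
dimension of its fixed space is the number of $F$-orbits of simple
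roots outside $J'$. Every element of $W_Js$ has a larger fixed space.
By Lemma \ref{l:cheb} with $W'=W_J$, some element of $T^Fx$ lies in no
conjugate of $H$.

For the rest of the proof, $T$ is admissible, $x\notin H=N^F$, and we
assume that every element of $Hx$ is conjugate into $H$. Lemma
\ref{l:cheb} applies with $W'=\set1$. So
\begin{equation}\label{e:poly}
  \parbox{0.82\textwidth}{on each rational subspace of $V$ which is
    stable under $\Gamma=\gen{M,\sigma}$, the characteristic
    polynomial of every element of $M\sigma$ is a power of $f$.}
\end{equation}
In particular $M$ has determinant $1$ on such a subspace. All this
holds for $hx$ in place of $x$, where $h\in H$. By Lemma \ref{l:refl},
\begin{equation}\label{e:tri}
  \text{if $h\in H$ and $hx$ is generic at a chamber, then $hx$ is
    triangular.}
\end{equation}

Suppose that $s=\pm1$, so $C=W$. By the Bruhat decomposition some $hx$
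is generic at a chamber, so we may assume that $x$ is triangular. By
\eqref{e:diag} some block of $x$ is not diagonal. Let $h\in H$
represent the reflection in its wall. The block of $hx$ at this wall
has a nonzero diagonal entry and two nonzero off-diagonal entries.
This contradicts \eqref{e:tri}.

Suppose that $f=z^2-1$. So $\bG=\Sp_4$, $p=2$, and $H$ is dihedral of
twice odd order. By Lemma \ref{l:degree} and Lemma \ref{l:nu}(4) we
have $V\ne0$, hence $V=X$. So $M$ consists of rotations. If $x$ were
generic at no chamber, then its maximal generic cells would be rays,
and $F$ would interchange the two types of rays. In the standard
coordinates $X_*(T)=\ZZ^2$, one of these rays would be conjugate to
the ray through $(1,1)$. This contradicts Lemma \ref{l:nu}(5) with
$D=1$. Thus every element of $Hx$ is triangular.

The component $x_c\in T$ of a triangular element is the same for all
chambers $c$. So it lies in $T^F$, and we may assume that it is $1$.
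The two fundamental modules have only extremal weights. Hence $x$ has
the same traces on them as $1$, so $x$ is unipotent. Likewise $\tau x$
is unipotent for some $\tau\in H\setminus T^F$. Being conjugate into
$H$, both $x$ and $\tau x$ are involutions. So $x$ is fixed by
$g\mapsto\tau g^{-1}\tau$. This anti-automorphism fixes $T$ and
interchanges opposite root groups. It therefore fixes the component of
$x$ at each wall, and the blocks of $x$ are diagonal. This contradicts
\eqref{e:diag}.

So from now on $s$ has no real eigenvalue.

\subsection{The generic cells fill a subspace}
\begin{lemma}\label{l:sub}
  The union of the cells at which $x$ is generic is a nonzero
  $s$-stable subspace of $X$.
\end{lemma}
\begin{proof}
  By \eqref{e:tri} we may assume that $x$ is generic at no chamber.
  Let $c$ be a maximal generic cell, with span $A\ne0$, and choose $Y$
  as in Lemma \ref{l:nu}(4). So $\pr_A$ is a piece. We will show:
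  \begin{itemize}
  \item[(i)] $A$ is $s$-stable and does not depend on $c$.
  \item[(ii)] An element of $M$ which fixes a hyperplane of $A$
    pointwise fixes $A$ pointwise.
  \end{itemize}
  This suffices. Let $\lambda_0$ lie in a facet of $c$, and let
  $\mu\in A$ be close to $\lambda_0$. If $\lambda$ is close to
  $\lambda_0$, then the maximum of $\gen{\mu,m\pr_A\lambda}$ is
  attained at some $m\in M$ which fixes $\lambda_0$. By (ii) this
  maximum is $\gen{\mu,\lambda}$. So the convex function $h_\mu$
  agrees with $\gen{\mu,\cdot\,}$ on an open set, and therefore
  $h_\mu(\mu)\ge\abs\mu^2$. By Lemma \ref{l:nu}(6), $x$ is generic at
  the cell of $\mu$. So $x$ is generic at the neighbors of $c$ in $A$.
  They are maximal by (i), and by repeating the argument we exhaust
  $A$.

  To prove (i) and (ii), let $\bar V$ be a $\Gamma$-stable subspace of
  $V$. Write $\bar\nu$ and $\bar\varphi$ for the projections of $\nu$
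  and of its pieces to $\bar V$. The zero set $K$ of $\bar\nu$ is an
  $s$-stable convex cone, by Lemma \ref{l:nu}(1) and \eqref{e:equi}.
  The sum over each orbit of $s$ is zero, so $K$ is a subspace, of
  even codimension. Let $R$ be the common radical of the forms
  $\bar\varphi^*\omega$, where $\omega$ runs through the $M$-invariant
  alternating forms on $\bar V$. By Lemma \ref{l:nu}(3), $R$ does not
  depend on $\varphi$. So it is $s$-stable, and it contains the kernel
  of each $\bar\varphi$. If $\bar V$ is rational, then so are $K$ and
  $R$. We claim that
  \begin{equation}\label{e:rank}
    \text{some $\bar\varphi$ has rank at least
      $\min(3,\operatorname{codim}K)$.}
  \end{equation}
  Let $K\ne X$. The map $\bar\nu/\abs{\bar\nu}$ sends $X\setminus K$
  to the unit sphere of $\bar V$ modulo $M$, and it intertwines $s$
  with $\sigma$. By \eqref{e:poly}, $\sigma$ has no fixed point on
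  this quotient. If all ranks are at most $1$, then the image is
  finite and connected, so it is a fixed point. If all ranks are at
  most $2$, then the image is a finite graph. For
  $\operatorname{codim}K\ge3$ the space $X\setminus K$ is simply
  connected. So the map lifts to the universal covering tree, where it
  intertwines $s$ with a lift of $\sigma$. This lift has a finite
  orbit, hence a fixed point. This proves \eqref{e:rank}.

  By the table, there are three cases.

  \emph{Case 1: $\tr s\ne0$.} On the orthogonal complement of $V^M$ in
  $V$, the average trace of the elements of $M\sigma$ is $0$. By
  \eqref{e:poly} this complement is $0$, which gives (ii). Moreover
  $\nu$ is single-valued, and both $h_\mu$ and $-h_\mu=h_{-\mu}$ are
  convex. So $\nu$ is linear, $\nu=\pr_A$, and (i) follows from
  \eqref{e:equi}.

  \emph{Case 2: $f=\Phi_4$.} On $V$ we have $(m\sigma)^2=-1$, that is
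  $\sigma m\sigma^{-1}=m^{-1}$, for all $m\in M$. So $M$ acts on $V$
  as an abelian group, and $\sigma$ preserves its real homogeneous
  components $\bar V$. On each $\bar V$ the group $M$ acts by real or
  complex scalars. Hence no plane in $\bar V$ is isotropic for all
  invariant alternating forms; in the complex case use the imaginary
  parts of the hermitian forms. So $R=\ker\bar\varphi$ if
  $\bar\varphi$ has rank at least $2$, and $R=X$ otherwise. By
  \eqref{e:rank}, either $\bar\nu=0$, or all $\bar\varphi$ have rank
  at least $2$ and kernel $R$. Thus $A^\perp$ is the intersection of
  the spaces $R$ for the various $\bar V$, which gives (i). If
  $\bar\nu\ne0$, then a hyperplane of $A$ has nonzero projection to
  $\bar V$. An element of $M$ which fixes it pointwise is then trivial
  on $\bar V$. This gives (ii).

  \emph{Case 3: $f=\Phi_{12}$.} Now every rational $s$-stable subspace
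  has dimension divisible by $4$. Decompose $V$ into
  $\Gamma$-submodules $\bar V$ which are irreducible over $\QQ$.

  First suppose that they have dimension $4$. The average trace of the
  elements of $M\sigma$ on $\Lambda^2\bar V$ is $-1$, so nonzero
  invariant forms $\omega$ exist. The linear forms $\psi$ with
  $\psi\wedge\omega=0$ for all such $\omega$ make up a proper rational
  $\Gamma$-submodule, which is therefore zero. So no hyperplane of
  $\bar V$ is isotropic for all $\omega$. If $\bar\nu\ne0$, then
  \eqref{e:rank} gives $R\ne X$. Thus $R$ has codimension at least
  $4$, and each $\bar\varphi$ is surjective with kernel $R$. Now (i)
  follows as in Case 2, and (ii) holds since $M$ has determinant $1$
  on $\bar V$.

  It remains to consider $\bG=E_8$ with $\bar V=X$. Let $Q$ be the
  root lattice. By Lemma \ref{l:nu}(5) and unimodularity, $Q\cap A$ is
  an orthogonal summand of $Q^D$. As $Q$ is indecomposable and
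  $A\ne X$, there is an element $m_0\ne1$ in $D$.

  We determine $M$. Let $\rho\otimes E$ be a homogeneous component of
  $X\otimes\CC$, with $\rho$ irreducible and unitary. The map $\sigma$
  takes it to a component $\rho'\otimes E'$ by a tensor product
  $B\otimes B'$ of unitary maps. By Schur orthogonality, the average
  of $\rho'(m)B\rho(m)$ is $0$ if $\rho'\not\cong\bar\rho$, and it is
  $B^{\mathsf T}/\dim\rho$ if $\rho'=\bar\rho$. Let $P$ be the average
  of $(\sigma m)^2$. From $(\sigma m)^2+(\sigma m)^{-2}=1$ we get
  $\operatorname{Re}\gen{Pv,v}=\abs v^2/2$. Hence $\rho'=\bar\rho$ and
  $\dim\rho\le2$, and $P=1/2$ on $\rho\otimes E$ if $\dim\rho=2$. In
  particular $\sigma$ preserves the rational homogeneous components of
  $M$. So there is only one of them, and $\rho$ is faithful. As $m_0$
  has a fixed vector, $\dim\rho=2$.

  Let $\theta$ be the antiunitary map $v\mapsto\overline{Bv}$ of
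  $\CC^2$. It normalizes $\rho(M)$, and
  $(\sigma m)^2=(\theta\rho(m))^2\otimes\overline{B'}B'$ on
  $\rho\otimes E$. Since $P$ is scalar, so is the second factor, which
  is then $\pm1$. The first factor has determinant $1$, so it has
  order $3$ modulo scalars. On the Riemann sphere $\theta$ acts as
  minus a rotation. So the non-cyclic rotation group $M/Z$, where
  $Z=Z(M)$, has a coset in its normalizer in which all squares have
  order $3$. Among the finite rotation groups, this happens only for
  the four-group in $\mathrm{Alt}(4)$. It follows that $m_0$ is an
  involution with $\dim\Fix(m_0)=4$, and that $D=\gen{m_0}$. The
  elements $m_0$, $\sigma m_0\sigma^{-1}$ and $\sigma^2m_0\sigma^{-2}$
  anticommute, so their product is an element $\iota\in Z$ with
  $\iota^2=-1$. As $\dim X=8$, the cyclic group $Z$ has order $4$, $8$
  or $12$.

  We show that $R\ne X$. If $\abs Z>4$, then $C_W(Z)$ is $\ST_9$ or
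  $\ST_{10}$ by \cite{Sp}, with central quotient $\Sym(4)$. The image
  of $M$ is normalized by the element of order $3$ induced by
  $\sigma^2$, so it is the normal four-group. Thus $m_0$ is the square
  of a reflection of order $4$ in $C_W(Z)$. The parabolic subgroup of
  $W$ which fixes $\Fix(m_0)$ has rank $4$ and contains a square root
  of its element $-1$, so it has type $D_4$. Hence $Q^D$ is a lattice
  of type $D_4$ too. It is indecomposable, so $A=\Fix(m_0)$. The
  invariant form $\gen{\iota u,v}$ is nonzero on $A$, so $R\ne X$.

  If $\abs Z=4$, identify $X$ with the complex $2\times2$ matrices, on
  which $M$ acts from the left. By \eqref{e:rank} it is enough to show
  that no real subspace $U$ of dimension $3$ is isotropic for all
  invariant forms. In such a space $u^*v$ is hermitian for all
  $u,v\in U$. For $0\ne e\in\CC^2$, the standard hermitian form is
  real on $Ue$. So $\dim_\RR Ue\le2$, and $U$ contains a matrix of
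  rank $1$ with kernel $\CC e$. If $u$ and $v$ are two such matrices
  with different kernels, then $u^*v$ is hermitian only if their
  images are orthogonal. But $\CC^2$ does not contain three pairwise
  orthogonal lines.

  So $R$ has codimension at least $4$. Since $A^\perp\subseteq R$ and
  $A\subseteq\Fix(m_0)$, we get $A=\Fix(m_0)=R^\perp$. This gives (i).
  Finally, $\iota$ preserves $A$ and the fixed space of each element
  of $M$, which gives (ii).
\end{proof}

\subsection{A tiling of the relative Weyl group}
We write elements of $C$ for their representatives in $H$. For
$h\in C$ let $X_h$ be the subspace which Lemma \ref{l:sub} attaches to
$hx$, and set $\cG=\set{h\in C:X_h=X}$.

Let $A\ne X$ be an $s$-stable intersection of root hyperplanes. Let
$L_A$ be its Levi subgroup, and let $C_A$ be its pointwise stabilizer
in $C$. No root vanishes on an eigenspace of $s$, because the minimal
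polynomial of $\kappa s$ is irreducible. So by Springer's theory of
regular elements \cite[Theorems 4.2 and 6.4]{Sp}, $C_A$ acts on an
eigenspace of $s$ in $A^\perp\otimes\CC$ as a complex reflection
group, with degrees $d_1,\dots,d_a\ge2$. It is a parabolic subgroup of
$C$. Let $C_A^0$ be the set of those $r\in C_A$ with $\Fix(r)\ne A$.
By the formula of Shephard and Todd \cite{ST},
\begin{equation}\label{e:ST}
  \abs{C_A}=\prod d_i,\qquad\abs{C_A^0}=\prod d_i-\prod(d_i-1).
\end{equation}

Let $\Psi$ be a component of the root system of $L_A$, and let $s^j$
be the first power of $s$ which preserves its span. On this span $C_A$
induces the centralizer $C_\Psi$ of $s^j$ in the Weyl group $W(\Psi)$.
All eigenvalues of $s^j$ have the same order $d$. If $d\le2$, then
$C_\Psi=W(\Psi)$. If $d>2$ and $A\ne0$, then $\Psi$ is a proper
parabolic subsystem of even rank in $D_4$, $F_4$, $E_6$ or $E_8$. The
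possibilities are these:
\[
  \begin{array}{c|ccccccc}
    \Psi&A_2&A_4&B_2&D_4&D_6&E_6&D_4\\ \hline
    d&3,6&5,10&4,8&3,4,6&4&3,6&12\\
    C_\Psi&Z_3&Z_5&Z_4&\ge Q_8&G(4,2,3)&\ST_{25}&Z_4
  \end{array}
\]
Except in the last column, $C_\Psi$ is transitive on the weights of a
minuscule module, of dimension $3$, $5$, $4$, $8$, $12$ and $27$,
respectively. The last column occurs only for $\bG=E_8$ and
$f=\Phi_{12}$.
\begin{lemma}\label{l:up}
  For each $h\in C$ there is $r\in C$ with $\Fix(r)=X_h$ and
  $rh\in\cG$.
\end{lemma}
\begin{proof}
  Set $A=X_h$; we may assume that $A\ne X$. For a cell $c$ which is
  open in $A$, let $w_c\in W$ be the image of $(hx)_c\in N$. Then
  $X_{rh}=\Fix(rw_c)$ for all $r\in C_A$. So it is enough to find a
  cell $c$ with $w_c\in C_A$. Suppose that there is none.

  Choose $r\in C_A$ such that $B=\Fix(rw_c)$ is as large as possible.
  Then $B\ne X$ is $s$-stable, and no element of $C_Brw_c$ fixes a
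  nonzero vector of $B^\perp$. So for a component $\Psi$ of $L_B$, the
  group $C_\Psi$ is not transitive on any nonzero orbit of $W(\Psi)$.
  Hence we are in the last column of the table. Thus $B=A$, the group
  $L_A$ has type $D_4$, and $C_A=\gen\iota$ with $\iota^2=-1$ on
  $A^\perp$.

  So for every $c$, neither $w_c$ nor $\iota w_c$ has an eigenvalue
  $\pm1$ on $A^\perp$. There are twelve such elements in $W(D_4)$,
  namely the elements of order $4$ in two commuting quaternion groups.
  Therefore $w_c$ lies in the same quaternion group as $\iota$. This
  group acts regularly on the weights of each $8$-dimensional module.

  Let $c$ and $c'$ be open cells of $A$ with a common facet $e$. Then
  $L_e$ has type $D_4+A_1$ or $D_5$. In the first case clearly
  $w_c=w_{c'}$. In the second, let the $D_5$-component of $(hx)_e$ act
  on the orthogonal module of dimension $10$. Its components at $c$
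  and $c'$ act on the middle $8$-dimensional space by monomial
  matrices of shape $w_c$ and $w_{c'}$. Both are Schur complements,
  obtained from the middle $8\times8$ submatrix by subtracting a
  matrix of rank at most $1$. So their difference has rank at most
  $2$. If $w_c\ne w_{c'}$, then $w_c^{-1}w_{c'}$ moves all eight
  weights, and the difference has rank at least $4$. Thus
  $w_c=w_{c'}$.

  So $w_c$ does not depend on $c$. As $F$ fixes $hx$, we have
  $sw_cs^{-1}=w_{sc}=w_c$. Hence $w_c\in C_A$, a contradiction.
\end{proof}
We can now finish the proof of Lemma \ref{l:main}. By Lemma \ref{l:up}
we have $C=C^0\cG$, where $C^0$ is the set of the elements of $C$ with
a nonzero fixed vector. By \eqref{e:ST}, $C^0\ne C$. So
$\abs{\cG}\ge2$. Choose $g\ne g'$ in $\cG$ such that
$A=\Fix(g'g^{-1})$ has the largest possible dimension. Upon replacing
$x$ by $gx$, we have $g=1$. We claim that
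\begin{equation}\label{e:tile}
  \text{multiplication $C_A^0\times(\cG\cap C_A)\to C_A$ is a
    bijection.}
\end{equation}
Let $c$ be a cell which is open in $A$. Both $x_c$ and $g'x_c$ are
generic at all cells of $L_A$, so $x_c\notin N$. Let $h\in C_A$. Then
$hx_c\notin N$, so $X_h$ properly contains $A$ by Lemma
\ref{l:degree}. By Lemma \ref{l:up}, $h=r_1g_1$ with $g_1\in\cG$ and
$\Fix(r_1)=X_h$. So the map is surjective. Suppose that also
$h=r_2g_2$, with $r_2\in C_A^0$ and $g_2\in\cG$. Then $hx$ is generic
at the cells in $\Fix(r_2)$, so $\Fix(r_2)\subseteq X_h$. Thus
$g_2g_1^{-1}=r_2^{-1}r_1$ fixes $\Fix(r_2)$, which is larger than $A$.
So $g_1=g_2$ by the choice of $A$. This proves \eqref{e:tile}.

Suppose that $C_A$ has rank $a\ge2$. The parabolic subgroups of the
groups $C$ are listed in \cite[Appendix C]{OT}. With \eqref{e:ST} we
obtain the following possibilities.
\[
  \begin{array}{l|r|r@{\qquad\quad}l|r|r}
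    \text{degrees}&\abs{C_A}&\abs{C_A^0}&\text{degrees}&\abs{C_A}&\abs{C_A^0}\\
    \hline
    2,2&4&3&20,30&600&49\\
    2,3&6&4&2,2,3&12&10\\
    3,3&9&5&2,3,4&24&18\\
    4,4&16&7&3,4,6&72&42\\
    4,6&24&9&4,6,8&192&87\\
    6,8&48&13&6,9,12&648&208\\
    6,12&72&17&8,12,20,24&46080&12431\\
    8,12&96&19&12,18,24,30&155520&30791\\
    12,24&288&35&&&
  \end{array}
\]
In no case does $\abs{C_A^0}$ divide $\abs{C_A}$, contrary to
\eqref{e:tile}.

So $a=1$. Then $C_A^0=\set1$, and $C_A\subseteq\cG$ by \eqref{e:tile}.
Let $\Psi$ be a component of the root system of $L_A$. There are
$h\in C_A$ and a weight $\mu$ of $\Psi$ such that $\mu$ and $h\mu$ are
adjacent:
\begin{itemize}
\item For $\Psi=A_{n-1}$ with $n\ge2$, take an $n$-cycle and a weight
  of the natural module.
\item For $\Psi=B_2$ or $D_4$, take an element with square $-1$ and a
  minuscule weight.
\item For $\Psi=G_2$, $F_4$ or $E_8$, take an element with minimal
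  polynomial $\Phi_6$ and a long root.
\end{itemize}
Up to nonzero factors, the off-diagonal entries of the corresponding
block of $x_c$ are $\Delta_\mu(h^{-1}x_c)$ and $\Delta_{h\mu}(hx_c)$.
Both are nonzero, because $h^{-1}$ and $h$ lie in $\cG$. But $x$ is
triangular by \eqref{e:tri}, and hence so is $x_c$. This contradiction
proves Lemma \ref{l:main}.\qed

\section{Remarks}
\begin{itemize}
\item[(a)] The Suzuki groups come within two elements of being
  counterexamples. Let $p=2$, and let $v_i$ ($i\in\ZZ/4\ZZ$) be a
  symplectic basis of $k^4$ with $(v_i,v_{i+2})=1$. Let $T<\Sp_4(k)$
  be the diagonal torus, let $a$ be the shift $v_i\mapsto v_{i+1}$,
  and set
  \[
    x=1+a+a^2,\qquad\tau=a^2.
  \]
  Then $x$ is symplectic, $x^2=\tau$, and $\tau x=x^{-1}$. The
  diagonal entries of $x$ are $1$. Its principal $2\times2$ minors are
  $1$ at $\set{i,i+1}$ and $0$ at $\set{i,i+2}$. So $tx$ and $t$ have
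  the same characteristic polynomial for all $t\in T$.

  Take the standard group $\Sz(q)$ with $q\ge8$. Its maximal subgroup
  $H=T^F\gen\tau$ is dihedral of order $2(q-1)$. In
  $\Sp_4(2)\cong\Sym(6)$ the element $a$ is even and $ax$ is a
  transvection, so $x$ is odd. Thus $x^{\pm1}$ are the two $4$-cycles
  with square $\tau$, and they lie in $\Sz(2)=5{:}4$. Now
  $Hx=T^Fx\cup T^Fx^{-1}$. The elements $x^{\pm1}$ have order $4$, so
  they are derangements on the cosets of $H$. The other $2q-4$
  elements of $Hx$ are conjugate into $T^F$.
\item[(b)] The size of the field enters the torus case of Lemma
  \ref{l:main} only through Lemma \ref{l:cheb}. We have not made
  $b(l)$ explicit. In particular, we do not decide the cases
  ${}^3D_4(3)$ and ${}^3D_4(4)$ from \cite[Remark (d)]{M1}.
\item[(c)] We expect that there are only finitely many almost simple
  counterexamples to Question \ref{q} altogether, but we have not
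  proved this. Even in bounded rank, Theorem \ref{t:main} does not
  cover the remaining nonsolvable stabilizers, such as the normalizers
  of reductive subgroups which are not tori. For solvable stabilizers,
  the only case left is (2) of Corollary \ref{c:solv}.
\end{itemize}

\end{document}
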